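# A short proof of the Kauffman–Radford classification of oriented quantum algebras on matrix algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kauffman and Radford classified the balanced oriented quantum algebra structures on $M_n(K)$ that have a diagonal automorphism and a charge-conserving R-matrix. We give a short, self-contained proof over any field. The Yang–Baxter equation is settled by one expansion with eight terms on each side, and the orientation axiom by one product of triangular matrices. We also restore a condition missing from the arXiv statement, without which its "if" direction is false.

## 1. The theorem

Let $K$ be a field. A *balanced oriented quantum algebra* $(A,\rho,t)$ consists of a $K$-algebra $A$, an invertible $\rho\in A\otimes A$ and an automorphism $t$ of $A$ such that

- **(qa.1)** $(1\otimes t)(\rho)$ and $(t\otimes1)(\rho^{-1})$ are inverses in $A\otimes A^{op}$;
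- **(qa.2)** $(t\otimes t)(\rho)=\rho$;
- **(qa.3)** $\rho_{12}\rho_{13}\rho_{23}=\rho_{23}\rho_{13}\rho_{12}$.

Kauffman and Radford introduced these structures and their link invariants in [KR1]. Our subject is the classification theorem of the sequel, [KR2, Theorem 5], on which that paper's HOMFLY examples rest.

Let $A=M_n(K)$, with matrix units $E_{ij}$. Fix $\omega_1,\dots,\omega_n\in K^\times$ and put $t(E_{ij})=(\omega_i/\omega_j)E_{ij}$. Let $\rho=\sum\rho_{iljm}E_{ij}\otimes E_{lm}$ be *charge-conserving*, meaning that $\rho_{iljm}=0$ unless $\{i,l\}=\{j,m\}$. Equivalently,

$$
\rho=\sum_{i\ne j}b_{ij}\,E_{ii}\otimes E_{jj}+\sum_{i,j}x_{ij}\,E_{ij}\otimes E_{ji}.
$$

Put $a_i=x_{ii}$ and $b_{ii}=0$. Write $i\prec j$ if $i\ne j$ and $x_{ij}\ne0$.

**Theorem.** *$(A,\rho,t)$ is a balanced oriented quantum algebra if and only if the following hold.*

**(a)** *All $a_i$, and all $b_{ij}$ with $i\neq j$, are nonzero.*

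**(b)** *The set $\{1,\dots,n\}$ is partitioned into chains, that is, nonempty subsets on each of which $\prec$ is a strict linear order.*

**(c)** *$x_{ij}=0$ when $i,j$ lie in different chains.*

**(d)** *For each chain $T$ with $|T|\ge2$ there are $x_T,p_T\in K^\times$ such that:*

- *(i) if $e$ is the least element of $T$ and $u\in T\setminus\{e\}$, then*
$$\omega_u^2=\frac{a_ea_u}{p_T}\Big(\prod_{e\prec j\prec u}\frac{a_j^2}{p_T}\Big)\omega_e^2;$$
- *(ii) $b_{ij}b_{ji}=p_T$ for all $i\prec j$ in $T$;*
- *(iii) $x_{ij}=x_T=a_i-p_T/a_i$ for all $i\prec j$ in $T$;*
- *(iv) $a_i=a_j$ or $a_ia_j=-p_T$, for all $i\prec j$ in $T$.*

**(e)** *$b_{ik}b_{ki}=b_{jk}b_{kj}$ whenever $i\prec j$ and $k$ lies in another chain.*

Conditions (a)–(d) are those of [KR2]. Condition (e) is contained in equation (18) of that paper but is left out of the theorem's statement. Section 4 shows that it cannot be omitted. It is vacuous when there is one chain, which is the case used in [KR2] for link invariants.

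## 2. Previous work and what is new

**The original proof.** The argument in [KR2, §5] has three computational parts.

1. Axiom (qa.3) is reduced to four families of equations by "a rather tedious calculation", for which the reader is sent to an earlier paper of Radford.
2. One of those families is the full Yang–Baxter equation on each pair of indices. It is solved by a second calculation, also not displayed.
3. Axiom (qa.1) is turned into a system of equations by a determinant argument. The necessity and sufficiency of (d)(i) are then proved separately, the latter through an inductive identity for sums of products.

**Other known results.** Hazewinkel [H] had already described the charge-conserving Yang–Baxter solutions and studied their enhancements. Ogievetsky [O] showed that the invertible, skew-invertible, indecomposable ones are the multiparameter Drinfeld–Jimbo matrices; see [OP, Lemma 2].

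Martin and Rowell [MR] classify all invertible charge-conserving solutions over $\mathbb C$, a larger class than is needed here. They solve $n=2$, then $n=3$ by cases, and then glue. Their classification includes condition (e). Galindo and Rodríguez Sierra [GR] take it as input and determine all diagonal Turaev enhancements, a problem closely related to (qa.1).

**What is new.** The contribution is the proof. It uses none of these results, displays all its calculations, and obtains both directions together. There are three simplifications.

1. We write the braid operator as a diagonal operator plus a weighted flip *that vanishes on every $e_i\otimes e_i$*. Coefficients can then be compared whether or not indices coincide. One six-row table replaces both omitted calculations, and no classification in small dimension is needed.
2. We give the matrix $(b_{ij}b_{ji})$ suitable diagonal entries. Conditions (d)(ii)–(iv) and (e) then come from a single equation, $x_{ik}(p_{ij}-p_{jk})=0$.
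3. We treat (qa.1) last, and find that its defect is a matrix of differences $\theta_i-\theta_k$, up to nonzero factors. This removes the determinant argument and the induction.

**Borrowed ideas.** The relation $\prec$ and its decomposition into chains are from [KR2]; compare [H, O]. Expanding a braid relation for operators of the form "function plus weighted transposition" is standard for divided difference operators; see for example [Z]. The quantity $\theta_i$ is a partial trace of the kind used by Turaev [T].

## 3. Proof

We show that the axioms amount to (a) together with three conditions (X), (P) and (Θ). Each says that some quantity is constant along chains.

### Step 0. Two matrix forms of $\rho$

Let $V=K^n$, with basis $e_1,\dots,e_n$. Put $X=(x_{ij})$ and $W=\operatorname{diag}(\omega_i)$.

In $A\otimes A=\operatorname{End}(V\otimes V)$, the element $\rho$ multiplies $e_i\otimes e_i$ by $a_i$. For $i\neq j$, it acts on the plane with basis $e_i\otimes e_j,\ e_j\otimes e_i$ by

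$$
\begin{pmatrix}b_{ij}&x_{ij}\\ x_{ji}&b_{ji}\end{pmatrix}.\tag{1}
$$

Identify $A\otimes A^{op}$ with $\operatorname{End}(A)$ by $(u\otimes v)Y=uYv$. There $\rho$ multiplies $E_{ij}$ by $b_{ij}$ for $i\ne j$, and acts on the span of $E_{11},\dots,E_{nn}$ by the matrix $X$.

The maps $t\otimes1$ and $1\otimes t$ leave the $b_{ij}$ unchanged. They replace $X$ by $WXW^{-1}$ and $W^{-1}XW$ respectively. So (qa.2) always holds.

Invertibility of $\rho$ forces $a_i\ne0$, and (qa.1) forces $b_{ij}\ne0$ for $i\ne j$. Thus (a) is necessary, and **we assume (a) from now on**.

### Step 1. The expansion

Let $\tau$ be the flip of $V\otimes V$. Put $S=\rho\tau$, $S_1=S\otimes1$ and $S_2=1\otimes S$. Moving the flips to the right gives

$$
S_1S_2S_1=\rho_{12}\rho_{13}\rho_{23}\,\tau_{13},\qquad
S_2S_1S_2=\rho_{23}\rho_{13}\rho_{12}\,\tau_{13}.
$$

So (qa.3) says that these two products agree. For all $i,j$, equal or not,

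$$
S(e_i\otimes e_j)=x_{ij}\,e_i\otimes e_j+\sigma(e_i\otimes e_j),
\qquad\text{where }\ \sigma(e_i\otimes e_j)=b_{ji}\,e_j\otimes e_i .
$$

Put $\sigma_1=\sigma\otimes1$ and $\sigma_2=1\otimes\sigma$. Identify a function $f(i,j,k)$ with the operator that multiplies each $e_i\otimes e_j\otimes e_k$ by $f(i,j,k)$. Then $S_1=x_{ij}+\sigma_1$ and $S_2=x_{jk}+\sigma_2$, and

$$
\sigma_1f(i,j,k)=f(j,i,k)\,\sigma_1,\qquad \sigma_1^2=b_{ij}b_{ji},
$$
$$
\sigma_2f(i,j,k)=f(i,k,j)\,\sigma_2,\qquad \sigma_2^2=b_{jk}b_{kj}.
$$

Also $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, since both send $e_i\otimes e_j\otimes e_k$ to $b_{ji}b_{ki}b_{kj}\,e_k\otimes e_j\otimes e_i$.

Expand each product into its eight terms, moving functions to the left:

| coefficient of | in $S_1S_2S_1$ | in $S_2S_1S_2$ |
|---|---|---|
| $1$ | $x_{ij}^2x_{jk}+x_{ik}b_{ij}b_{ji}$ | $x_{ij}x_{jk}^2+x_{ik}b_{jk}b_{kj}$ |
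| $\sigma_1$ | $x_{ij}x_{jk}+x_{ji}x_{ik}$ | $x_{ik}x_{jk}$ |
| $\sigma_2$ | $x_{ij}x_{ik}$ | $x_{ij}x_{jk}+x_{ik}x_{kj}$ |
| $\sigma_1\sigma_2$ | $x_{jk}$ | $x_{jk}$ |
| $\sigma_2\sigma_1$ | $x_{ij}$ | $x_{ij}$ |
| $\sigma_1\sigma_2\sigma_1$ | $1$ | $1$ |

The last three rows cancel. To separate the first three, look at the matrix row indexed by $(i,j,k)$:

- the identity has one nonzero entry, in column $(i,j,k)$;
- $\sigma_1$ has one nonzero entry, in column $(j,i,k)$, if $i\ne j$, and none otherwise;
- $\sigma_2$ has one nonzero entry, in column $(i,k,j)$, if $j\ne k$, and none otherwise.

The columns that occur are distinct. Hence (qa.3) is equivalent to the following equations, in which indices may coincide except as indicated:

$$
x_{ik}x_{jk}=x_{ij}x_{jk}+x_{ji}x_{ik}\qquad(i\ne j),\tag{2}
$$
$$
x_{ij}x_{ik}=x_{ij}x_{jk}+x_{ik}x_{kj}\qquad(j\ne k),\tag{3}
$$
$$
x_{ij}x_{jk}(x_{ij}-x_{jk})+x_{ik}(b_{ij}b_{ji}-b_{jk}b_{kj})=0.\tag{4}
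$$

### Step 2. The quadratic equations

We claim that (2) and (3) together are equivalent to:

> **(X)** Conditions (b) and (c) hold, and in each chain $T$ all $x_{ij}$ with $i\prec j$ have the same value $x_T$.

Assume (2) and (3). Taking $k=i$ in (2) gives $x_{ij}x_{ji}=0$ for $i\neq j$, so $\prec$ is asymmetric. Equations (2) and (3) therefore give

$$
x_{ij}=x_{ik}=x_{jk}\qquad\text{whenever } i\prec j\prec k.\tag{5}
$$

In particular, $\prec$ is transitive. Two elements with a common upper bound are comparable by (2), and two with a common lower bound are comparable by (3). So "equal or comparable" is an equivalence relation. Its classes are chains satisfying (b) and (c). If a chain has least element $e$ and greatest element $g$, then (5) gives $x_{ij}=x_{ej}=x_{eg}$ for all $i\prec j$ in it. This proves (X).

Conversely, assume (X). If $i,j$ lie in different chains, every term of (2) vanishes. Otherwise we may assume $i\prec j$, since (2) is symmetric in $i,j$. It then reads $x_{jk}(x_{ik}-x_{ij})=0$. This holds because $x_{jk}\ne0$ implies $i\prec k$. Finally, (3) is (2) for the transpose of $X$, which satisfies (X) with the orders reversed.

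### Step 3. The cubic equation

Assume (X), and put $x_T=0$ for one-element chains. Define a symmetric matrix $p$ by

$$
p_{ij}=b_{ij}b_{ji}\quad(i\ne j),\qquad p_{ii}=a_i(a_i-x_T)\quad(i\in T).
$$

Then the left side of (4) equals

$$
x_{ik}\,(p_{ij}-p_{jk}).
$$

Indeed, by (X) its first term $x_{ij}x_{jk}(x_{ij}-x_{jk})$ equals $x_{ik}p_{ii}$ if $i=j\ne k$, equals $-x_{ik}p_{kk}$ if $i\ne j=k$, and vanishes otherwise.

So (4) says that rows $i$ and $k$ of $p$ agree whenever $i\prec k$. As $p$ is symmetric, this means:

> **(P)** $p_{ij}$ depends only on the chain of $i$ and the chain of $j$.

Thus **(qa.3) is equivalent to (X) and (P)**. Write $p_T$ for the value of $p$ on $T\times T$. By (a), it is nonzero when $|T|\ge2$.

### Step 4. The orientation axiom

Assume (X) and (P). The blocks (1) are triangular with nonzero diagonal entries. So $\rho$ is invertible, and $\rho^{-1}$ is charge-conserving with coefficients

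$$
b'_{ij}=1/b_{ij},\qquad x'_{ij}=-x_{ij}/p_{ij}\quad(i\ne j),\qquad x'_{ii}=1/a_i .
$$

Put $X'=(x'_{ij})$, $d_i=\omega_i^{-2}$ and $D=\operatorname{diag}(d_i)$. Read (qa.1) in $\operatorname{End}(A)$, as in Step 0. On each $E_{ij}$ with $i\ne j$ it holds, since $b'_{ij}b_{ij}=1$. On the diagonal matrices it says $(WX'W^{-1})(W^{-1}XW)=I$, that is,

$$
X'DX=D.\tag{6}
$$

The matrices $X'$ and $X$ are block diagonal with one upper triangular block for each chain, and their diagonal entries are reciprocal. So only the entries $(i,k)$ of (6) with $i\prec k$ are in question. For $i\in T$ put

$$
\theta_i=\sum_l d_l\,x_{li}=a_id_i+x_T\sum_{l\prec i}d_l .
$$

For $i\prec k$ in $T$, condition (P) gives $1/a_i=(a_i-x_T)/p_T$, and so

$$
(X'DX)_{ik}=\frac{x_T}{p_T}\Big((a_i-x_T)d_i-x_T\sum_{i\prec l\prec k}d_l-a_kd_k\Big)=\frac{x_T}{p_T}\,(\theta_i-\theta_k).
$$

Hence (qa.1) is equivalent to:

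> **(Θ)** $\theta_i$ depends only on the chain of $i$.

We have proved that **$(A,\rho,t)$ is a balanced oriented quantum algebra if and only if (a), (X), (P) and (Θ) hold**.

### Step 5. The stated form of the conditions

Condition (X) consists of (b), (c) and the first equality in (d)(iii). For pairs of different chains, (P) is (e). Within a one-element chain, (P) and (Θ) are vacuous.

Let $|T|\ge2$. On $T\times T$, condition (P) says that (d)(ii) holds and that $a_i-p_T/a_i=x_T$ for every $i\in T$. The latter is equivalent to the second equality in (d)(iii) together with (d)(iv), because

$$
\Big(a_i-\frac{p_T}{a_i}\Big)-\Big(a_j-\frac{p_T}{a_j}\Big)=(a_i-a_j)\Big(1+\frac{p_T}{a_ia_j}\Big).
$$

If $j$ is the immediate successor of $i$ in $T$, then $\theta_j-\theta_i=a_jd_j-(p_T/a_i)d_i$. So (Θ) says that $\omega_j^2/\omega_i^2=a_ia_j/p_T$ for all such pairs. These are exactly the successive ratios prescribed by (d)(i). ∎

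**Remark.** The proof also covers the unbalanced structures $(A,\rho,t_{\mathsf d},t_{\mathsf u})$ of [KR2] in which $t_{\mathsf d},t_{\mathsf u}$ are conjugations by diagonal matrices $W_{\mathsf d},W_{\mathsf u}$. Take $D=(W_{\mathsf d}W_{\mathsf u})^{-1}$ in (6). The theorem then holds with $\omega_i^2$ replaced by the $i$-th diagonal entry of $W_{\mathsf d}W_{\mathsf u}$.

## 4. Condition (e) cannot be omitted

Take $K=\mathbb Q$, $n=3$ and

$$
a_1=a_2=a_3=2,\qquad x_{12}=\tfrac32,\qquad b_{13}=2,\qquad(\omega_1,\omega_2,\omega_3)=(1,2,1).
$$

Let the remaining $x_{ij}$ with $i\ne j$ be $0$, and the remaining $b_{ij}$ with $i\ne j$ be $1$. The chains are $T=\{1\prec2\}$ and $\{3\}$. Conditions (a)–(d) hold with $p_T=1$ and $x_T=\frac32$.

Apply both sides of (qa.3) to $e_2\otimes e_3\otimes e_1$. The coefficient of $e_1\otimes e_3\otimes e_2$ is $b_{13}x_{12}b_{31}=3$ on the left and $b_{32}x_{12}b_{23}=\frac32$ on the right. So (qa.3) fails.

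The theorem above therefore contains the whole "only if" direction of [KR2, Theorem 5], and proves its "if" direction in exactly the cases where that direction is true.
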